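\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\colim}{colim}
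\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Rectifying presentably symmetric monoidal
\texorpdfstring{$\infty$}{infinity}-categories]{Free commutative algebras
rectify presentably symmetric monoidal
\texorpdfstring{$\infty$}{infinity}-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Nikolaus and Sagave that presentably symmetric monoidal $\infty$-categories, and the symmetric monoidal left adjoints between them, come from simplicial, combinatorial and left proper symmetric monoidal model categories. The proof uses that a presheaf is a summand of the free commutative algebra it generates. This reduces the rectification of tensor products to the rectification of coproducts.
\end{abstract}

\maketitle

\section{Introduction}
By work of Dugger~\cite{Dug} and Lurie~\cite[Proposition A.3.7.6]{HTT}, the presentable $\infty$-categories are exactly those that underlie combinatorial simplicial model categories. It is natural to ask for the same statement in the presence of a tensor product. A symmetric monoidal $\infty$-category is called \emph{presentably symmetric monoidal} if it is presentable and its tensor product preserves colimits in each variable. The $\infty$-category $\cM_\infty$ underlying a combinatorial symmetric monoidal model category $\cM$ is of this kind. Answering a question of Lurie, Nikolaus and Sagave~\cite[Theorem 1.1]{NS} showed that there are no other examples:

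\begin{theorem}\label{thm:main}
Let $\cC$ be a presentably symmetric monoidal $\infty$-category. Then there is an equivalence of symmetric monoidal $\infty$-categories $\cC\simeq\cM_\infty$ for some simplicial, combinatorial and left proper symmetric monoidal model category $\cM$.
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem and of its extension to functors~\cite[Theorem 2.8]{NS}, which is Theorem~\ref{thm:functor} below.

The difficulty lies in passing from a homotopy coherent commutative product to a point set level one. Nikolaus and Sagave use the rigidification of $E_\infty$ quasi-categories due to Kodjabachev--Sagave~\cite{KS}, build contravariant model structures over the resulting commutative monoids, and then identify the tensor product they obtain. The closest predecessor of our argument is a second proof by Arakawa~\cite[Theorem 3.1]{Ara25}, which uses simplicial presheaves on an ordinary symmetric monoidal category. There the difficulty is handled by his theorem that symmetric monoidal relative categories model symmetric monoidal $\infty$-categories. Its proof compares permutative relative categories with $\Gamma$-objects by adapting Mandell's inverse $K$-theory functor~\cite{Man}. Building on this, Arakawa~\cite{Ara26} has upgraded Theorem~\ref{thm:main} to an equivalence of homotopy theories.

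Our proof uses no rectification theorem for $E_\infty$ algebras, $\Gamma$-objects or $\infty$-operads, and it constructs no coherence data by hand. It goes as follows. As in the earlier proofs, it is enough to approximate a small symmetric monoidal $\infty$-category $\cD$ by an ordinary one. We consider the $\infty$-category $\cB$ of commutative algebras in presheaves on $\cD$ that are equipped with a representable summand. Remembering only the summand is a symmetric monoidal functor $\cB\to\cD$, and free algebras provide a fully faithful left adjoint to it. Remembering only the algebra is a \emph{faithful} symmetric monoidal functor to an $\infty$-category $\cY$ whose tensor product is the coproduct. Coproducts are easy to model by an ordinary category $\cK$, since they are determined by a universal property. By faithfulness, the pullback $\cB\times_{\cY}\cK$ is again an ordinary category, and it is the approximation we need.

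Several ingredients are borrowed. The reduction by Bousfield localization follows~\cite[Section 2]{NS}, and the use of projective simplicial presheaves follows~\cite{Dug} and~\cite{Ara25}. Cosimplicial resolutions go back to Dwyer--Kan~\cite{DK}, and localizations that are stable under base change are studied by Hinich~\cite{Hin} and used in~\cite{Ara26}. The definition of $\cB$ is suggested by the classical fact that an operad sits inside its algebraic theory as the operations using each variable exactly once; see Boardman--Vogt~\cite{BV}, and Berman~\cite[Section 3.3.1]{Ber} for $\infty$-operads. What we believe to be new is the use of this fact for rectification in Proposition~\ref{prop:resolved}.

\subsection{Applications}
The model categories we obtain are left Bousfield localizations of simplicial presheaves with the Day convolution product, and their units are cofibrant. The construction also reproves that every small symmetric monoidal $\infty$-category is a localization of an ordinary symmetric monoidal category; see Remark~\ref{rem:localization}. We do not address the supplementary result~\cite[Theorem 2.5]{NS} about operad algebras in the particular model built there.

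\subsection{Organization}
Section~\ref{sec:reduction} deduces both theorems from a statement about small symmetric monoidal $\infty$-categories. Section~\ref{sec:resolutions} contains three lemmas on resolutions that do not involve tensor products. Section~\ref{sec:algebras} carries out the construction outlined above.

\section{Reduction to ordinary symmetric monoidal categories}\label{sec:reduction}
We use the language of~\cite{HTT} and~\cite{HA}. Ordinary categories are identified with their nerves, ``small'' means essentially small, and symmetric monoidal functors are strong. We write $j\colon\cD\to\cP(\cD)$ for the Yoneda embedding of a small $\infty$-category into its presheaves of spaces. The following standard facts will be used throughout.
\begin{enumerate}[(a)]
\item Limits of symmetric monoidal $\infty$-categories are formed on underlying $\infty$-categories, and diagram categories carry pointwise symmetric monoidal structures. A replete full subcategory that contains the unit and is closed under $\otimes$ is a symmetric monoidal subcategory \cite[Section 3.2.2, Remark 2.1.3.4 and Proposition 2.2.1.1]{HA}.
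\item A symmetric monoidal $\infty$-category with discrete mapping spaces is equivalent to its homotopy category, which is an ordinary symmetric monoidal category. Symmetric monoidal functors between ordinary symmetric monoidal categories are the classical ones.
\item If $\cD$ is small and symmetric monoidal, the Day convolution makes $\cP(\cD)$ presentably symmetric monoidal and $j$ symmetric monoidal. For presentably symmetric monoidal $\cC$, restriction along $j$ is an equivalence from colimit preserving symmetric monoidal functors $\cP(\cD)\to\cC$ to symmetric monoidal functors $\cD\to\cC$ \cite[Proposition 4.8.1.10 and Corollary 4.8.1.12]{HA}.
\item Let $\cM$ be a symmetric monoidal model category with cofibrant unit, and let $\cM^c$ be its subcategory of cofibrant objects. Then $\cM_\infty$ is the localization of $\cM^c$ at the weak equivalences, and $\cM^c\to\cM_\infty$ is universal among symmetric monoidal functors inverting them \cite[Proposition 4.1.7.4 and Example 4.1.7.6]{HA}.
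\end{enumerate}

\begin{definition}
A functor $g\colon\cA\to\cC$ from a small to a presentable $\infty$-category is \emph{dense} if the functor $\cC\to\cP(\cA)$, $c\mapsto\Map_{\cC}(g(-),c)$, is fully faithful.
\end{definition}

\begin{lemma}\label{lem:dense}
In a presentably symmetric monoidal $\infty$-category $\cC$, every set of objects lies in a small full symmetric monoidal subcategory $\cD$ whose inclusion is dense.
\end{lemma}
\begin{proof}
Since $\cC$ is presentable, its $\kappa$-compact objects form a small dense subcategory $\cD_0$ for some regular cardinal $\kappa$. Let $\cD$ be the closure of $\cD_0$ and the given set under finite tensor products, and let $i\colon\cD_0\to\cD$ be the inclusion. Write $y\colon\cC\to\cP(\cD)$ and $y_0=i^*y$ for the restricted Yoneda functors. The unit $y(c)\to i_*i^*y(c)$ evaluates at $d\in\cD$ to the equivalence $\Map(d,c)\to\Map(y_0d,y_0c)$. So $y\simeq i_*y_0$ is a composite of fully faithful functors.
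\end{proof}

Let $\cA$ be a small ordinary symmetric monoidal category. We equip $\cM(\cA)=\Fun(\cA^{\op},\sset)$ with the projective model structure, which is simplicial, combinatorial and left proper~\cite[Sections A.2.8 and A.3.3]{HTT}, and with the classical Day convolution~\cite{Day,IK}. Write $h_a$ for the presheaf represented by $a$. The functor
\[
\cA\times\sset\to\cM(\cA),\qquad (a,K)\mapsto h_a\times K,
\]
is symmetric monoidal. The generating (acyclic) cofibrations of $\cM(\cA)$ are the maps $h_a\times i$ with $i$ a generating (acyclic) cofibration of $\sset$, and the pushout product of $h_a\times i$ and $h_b\times k$ is $h_{a\otimes b}\times(i\,\Box\,k)$. Hence $\cM(\cA)$ is a symmetric monoidal model category with cofibrant unit, and its simplicial structure comes from the symmetric monoidal left Quillen functor $K\mapsto h_{\mathbf 1}\times K$.

The $\infty$-category $\cM(\cA)_\infty$ is $\cP(\cA)$, with $h$ corresponding to $j$~\cite[Proposition 1.3.4.25]{HA}. Its tensor product preserves colimits in each variable because tensoring with a cofibrant object is left Quillen. As $h$ is symmetric monoidal, (c) makes the identification $\cP(\cA)\simeq\cM(\cA)_\infty$ a symmetric monoidal equivalence under~$\cA$.

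\begin{proposition}\label{prop:model}
Let $\cA$ be a small ordinary symmetric monoidal category, let $\cC$ be presentably symmetric monoidal, and let $g\colon\cA\to\cC$ be a dense symmetric monoidal functor. Then $\cM(\cA)$ has a left Bousfield localization $\cM(\cA,g)$ that is a simplicial, combinatorial and left proper symmetric monoidal model category with $\cM(\cA,g)_\infty\simeq\cC$ as symmetric monoidal $\infty$-categories.
\end{proposition}
\begin{proof}
By (c), $g$ extends to a colimit preserving symmetric monoidal functor $L\colon\cP(\cA)\to\cC$. Its right adjoint is fully faithful by density, and it is accessible like every right adjoint between presentable $\infty$-categories. So its image consists of the $S$-local objects for a set of maps $S$~\cite[Proposition 5.5.4.2]{HTT}, which we represent by cofibrations between cofibrant objects of $\cM(\cA)$. By~\cite[Proposition A.3.7.3]{HTT}, the left Bousfield localization $\cM(\cA,g)$ at $S$ exists and is simplicial, combinatorial and left proper. Its cofibrations are those of $\cM(\cA)$, and its weak equivalences are the maps inverted by $L$. It has the following property~\cite[Proposition 3.3.18]{Hir}:
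\begin{itemize}
\item[$(*)$] A left Quillen functor out of $\cM(\cA)$ that takes $S$ to weak equivalences is also left Quillen on $\cM(\cA,g)$.
\end{itemize}

If $X$ is cofibrant and $s\in S$, then $L(X\otimes s)\simeq LX\otimes Ls$ is an equivalence. By~$(*)$, $X\otimes-$ is a left Quillen endofunctor of $\cM(\cA,g)$. Now let $i\colon X\to X'$ be a generating cofibration, so that $X$ and $X'$ are cofibrant, and let $k$ be an acyclic cofibration of $\cM(\cA,g)$. Then $X\otimes k$ and $X'\otimes k$ are acyclic cofibrations, and the latter factors as a cobase change of the former followed by $i\,\Box\,k$. So the cofibration $i\,\Box\,k$ is acyclic. This suffices for the pushout product axiom~\cite[Corollary 4.2.5]{Hov}, and the unit is cofibrant.

By (d), the composite $\cM(\cA)^c\to\cP(\cA)\to\cC$ descends to a symmetric monoidal functor $\cM(\cA,g)_\infty\to\cC$. This is an equivalence because $L$, having a fully faithful right adjoint, exhibits $\cC$ as the localization of $\cP(\cA)$ at the maps it inverts~\cite[Proposition 5.2.7.12]{HTT}.
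\end{proof}

It remains to find $\cA$. The following result is proved in Section~\ref{sec:algebras}.

\begin{proposition}\label{prop:key}
Every small symmetric monoidal $\infty$-category $\cD$ receives a symmetric monoidal functor $q\colon\cA\to\cD$ from a small ordinary symmetric monoidal category such that $q^*\colon\cP(\cD)\to\cP(\cA)$ is fully faithful.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\cD\subseteq\cC$ as in Lemma~\ref{lem:dense} and $q\colon\cA\to\cD$ as in Proposition~\ref{prop:key}. The composite $g\colon\cA\to\cC$ is dense since $\cC\to\cP(\cD)$ and $q^*$ are fully faithful. Take $\cM=\cM(\cA,g)$.
\end{proof}

\subsection{Functoriality}
The statement for functors follows in the same way from Proposition~\ref{prop:key-functor}, a relative form of Proposition~\ref{prop:key}.

\begin{theorem}\label{thm:functor}
Let $F\colon\cC\to\cC'$ be a symmetric monoidal left adjoint between presentably symmetric monoidal $\infty$-categories. Then $F$ is equivalent, as a symmetric monoidal functor, to the functor $\cM_\infty\to\cM'_\infty$ induced by a simplicial, strong symmetric monoidal left Quillen functor $\cM\to\cM'$ between simplicial, combinatorial and left proper symmetric monoidal model categories.
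\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:dense} to choose first $\cD\subseteq\cC$ and then $\cD'\subseteq\cC'$ containing $F(\cD)$. Applying Proposition~\ref{prop:key-functor} to the restriction $\cD\to\cD'$ of $F$, we get a symmetric monoidal functor $\varphi\colon\cA\to\cA'$ of small ordinary symmetric monoidal categories, dense symmetric monoidal functors $g\colon\cA\to\cC$ and $g'\colon\cA'\to\cC'$, and a symmetric monoidal equivalence $g'\varphi\simeq Fg$. Let $L$ and $L'$ be the extensions of $g$ and $g'$ to presheaves.

The left Kan extension $\varphi_!\colon\cM(\cA)\to\cM(\cA')$ is a simplicial left Quillen functor. It is strong symmetric monoidal, and the isomorphism $\varphi_!h\cong h\varphi$ is monoidal~\cite{IK}. So $L'\circ(\varphi_!)_\infty$ and $F\circ L$ are colimit preserving symmetric monoidal functors $\cP(\cA)\to\cC'$ with equivalent restrictions to $\cA$, and by (c) they are equivalent. In particular, $\varphi_!$ takes $S$ to maps inverted by $L'$. By $(*)$, it is left Quillen as a functor $\cM(\cA,g)\to\cM(\cA',g')$. By (d), the equivalence $L'\circ(\varphi_!)_\infty\simeq F\circ L$ identifies the induced symmetric monoidal functor with $F$.
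\end{proof}

\section{Cosimplicial resolutions}\label{sec:resolutions}
We need a reason for $q^*$ to be fully faithful that survives base change. In this section all $\infty$-categories are locally small.

\begin{definition}
Let $q\colon\cA\to\cD$ be a functor of $\infty$-categories. A \emph{resolution} of $d\in\cD$ is a cosimplicial object $a^\bullet$ of $\cA$ such that $qa^\bullet$ is equivalent to the constant diagram at $d$ and the map
\begin{equation}\label{eq:resolution}
\colim_{\Delta^{\op}}\Map_{\cA}(a^\bullet,a)\to\colim_{\Delta^{\op}}\Map_{\cD}(qa^\bullet,qa)\simeq\Map_{\cD}(d,qa)
\end{equation}
is an equivalence for all $a\in\cA$. We say that $q$ \emph{has resolutions} if every object of $\cD$ admits one.
\end{definition}

\begin{lemma}\label{lem:base-change}
If $q'\colon\cA'\to\cD'$ has resolutions, then so does its base change $\cD\times_{\cD'}\cA'\to\cD$ along any functor $f\colon\cD\to\cD'$.
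\end{lemma}
\begin{proof}
Given $d\in\cD$, a resolution $x^\bullet$ of $fd$ and the constant diagram at $d$ define a cosimplicial object $(d,x^\bullet)$ of the pullback. For any object $(e,x)$ of the pullback, we have an equivalence of simplicial spaces
\[
\Map\bigl((d,x^\bullet),(e,x)\bigr)\simeq\Map_{\cD}(d,e)\times_{\Map_{\cD'}(fd,fe)}\Map_{\cA'}(x^\bullet,x).
\]
Colimits of spaces commute with base change, and the colimit of the last factor maps by an equivalence to $\Map_{\cD'}(fd,fe)$. So the colimit of the left hand side maps by an equivalence to $\Map_{\cD}(d,e)$.
\end{proof}

\begin{lemma}\label{lem:fully-faithful}
If a functor $q\colon\cA\to\cD$ of small $\infty$-categories has resolutions, then $q^*\colon\cP(\cD)\to\cP(\cA)$ is fully faithful.
\end{lemma}
\begin{proof}
Let $q_!$ be the left adjoint of $q^*$, and let $a^\bullet$ be a resolution of $d\in\cD$. For $Z\in\cP(\cA)$, the adjunction unit induces a map
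\begin{equation}\label{eq:unit}
\colim_{\Delta^{\op}}Z(a^\bullet)\to\colim_{\Delta^{\op}}(q_!Z)(qa^\bullet)\simeq(q_!Z)(d).
\end{equation}
Both sides preserve colimits in $Z$, and for representable $Z$ this is~\eqref{eq:resolution}. So it is an equivalence for all $Z$. For $Z=q^*X$ its source is $X(d)$, and by the triangle identity the counit $(q_!q^*X)(d)\to X(d)$ is left inverse to it. Hence the counit is an equivalence.
\end{proof}

\begin{lemma}\label{lem:coproducts}
Let $\cY$ be a small $\infty$-category with finite coproducts. Then there are an ordinary category $\cK$ with finite coproducts and a functor $\gamma\colon\cK\to\cY$ that preserves finite coproducts and has resolutions.
\end{lemma}
\begin{proof}
Choose a simplicial model category $\cQ$ in which every object is cofibrant and whose simplicial category of fibrant objects has coherent nerve equivalent to $\cP(\cY^{\op})$. The contravariant model structure on $\sset/\cY^{\op}$ is an example~\cite[Proposition 5.1.1.1]{HTT}. Let $\cR\subseteq\cQ$ be the full simplicial subcategory of those fibrant objects that correspond to representable presheaves, so that $N(\cR)\simeq\cY^{\op}$. Finite products of fibrant objects are homotopy products, and the Yoneda embedding preserves products. So $\cR$ is closed under finite products in $\cQ$, and these are also products in $N(\cR)$. Let $\cK$ be the opposite of the ordinary category underlying $\cR$. Then $\cK$ has finite coproducts, and the canonical functor $\gamma\colon\cK\to N(\cR)^{\op}\simeq\cY$ preserves them.

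For $Z\in\cR$, the maps $Z\to Z^{\Delta^n}$ are weak equivalences of fibrant objects. Thus $Z^{\Delta^\bullet}$ is a cosimplicial object of $\cK$ whose image in $\cY$ is equivalent to the constant diagram at $\gamma Z$. To see that it is a resolution, let $Z'\in\cR$ and let $T$ be the simplicial set of maps from $Z'$ to $Z$ in $\cQ$. Then~\eqref{eq:resolution} is the realization of the map of bisimplicial sets
\[
\Hom_{\cQ}(Z',Z^{\Delta^n})=T_n\longrightarrow\Hom_{\sset}(\Delta^n\times\Delta^m,T)=\Map_{\cQ}(Z',Z^{\Delta^n})_m.
\]
For fixed $m$ this is the homotopy equivalence $T\to T^{\Delta^m}$, so its realization is a weak equivalence.
\end{proof}

\section{Commutative algebras with a representable summand}\label{sec:algebras}
Let $\cD$ be a small symmetric monoidal $\infty$-category and give $\cP(\cD)$ the Day convolution. We recall three facts.
\begin{enumerate}[(i)]
\item The $\infty$-category $\CAlg(\cP(\cD))$ of commutative algebras has a symmetric monoidal structure for which the forgetful functor $U$ to $\cP(\cD)$ is symmetric monoidal. This structure is cocartesian, that is, given by the coproduct \cite[Example 3.2.4.4 and Proposition 3.2.4.7]{HA}.
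\item The functor $U$ has a left adjoint $\Sym$, and the unit $\eta\colon X\to U\Sym X\simeq\coprod_{n\geq0}(X^{\otimes n})_{h\Sigma_n}$ is the inclusion of the summand $n=1$ \cite[Example 3.1.3.14]{HA}.
\item A finite coproduct preserving functor between cocartesian symmetric monoidal $\infty$-categories refines to a symmetric monoidal functor. This is the dual of \cite[Corollary 2.4.1.9]{HA}.
\end{enumerate}

\begin{proposition}\label{prop:resolved}
There are a small ordinary symmetric monoidal category $\cA$ and a symmetric monoidal functor $q\colon\cA\to\cD$ that has resolutions.
\end{proposition}
\begin{proof}
Let $\cY\subseteq\CAlg(\cP(\cD))$ be the full subcategory of finite coproducts of the algebras $\Sym(jd)$ with $d\in\cD$. By (i), it is a small cocartesian symmetric monoidal $\infty$-category. Since $j$ and $U$ are symmetric monoidal, so is the $\infty$-category
\[
\cD\times_{\cP(\cD)}\Fun(\Delta^1,\cP(\cD))\times_{\cP(\cD)}\cY
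\]
of triples $(d,R,\iota)$ with $d\in\cD$, $R\in\cY$ and $\iota\colon jd\to UR$. Let $\cB$ be the full subcategory on those triples for which $\iota$ is the inclusion of a coproduct summand. It contains the unit, and it is closed under tensor products because $\otimes$ distributes over coproducts in $\cP(\cD)$. So the projections $p\colon\cB\to\cD$ and $u\colon\cB\to\cY$ are symmetric monoidal functors.

For objects $b=(d,R,\iota)$ and $b'=(d',R',\iota')$ of $\cB$, there is a pullback square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Map_{\cB}(b,b')\ar[r]^-{u}\ar[d]_{p} & \Map_{\cY}(R,R')\ar[d]^{\iota^*}\\
\Map_{\cD}(d,d')\ar[r]^-{\iota'_*} & \Map_{\cP(\cD)}(jd,UR').
}}
\end{equation}
We use it twice. First, by the Yoneda lemma the bottom map is the value of the summand inclusion $\iota'$ at $d$. So it is an inclusion of path components, and therefore so is the top map. Second, by (ii) the triple $b_d=(d,\Sym(jd),\eta)$ lies in $\cB$, and for $b=b_d$ the right hand map is an equivalence. Therefore
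\begin{equation}\label{eq:free}
p\colon\Map_{\cB}(b_d,b')\xrightarrow{\ \simeq\ }\Map_{\cD}(d,pb')\qquad\text{for all } b'\in\cB.
\end{equation}

Now choose $\gamma\colon\cK\to\cY$ as in Lemma~\ref{lem:coproducts}. By (iii), $\gamma$ is symmetric monoidal for the coproduct on $\cK$, and we form the pullback of symmetric monoidal $\infty$-categories
\[
\xymatrix{
& \widetilde{\cA}\ar[r]\ar[d]_{\pi} & \cK\ar[d]^{\gamma}\\
\cD & \cB\ar[l]_{p}\ar[r]^{u} & \cY.
}
\]
Since $u$ induces inclusions of path components on mapping spaces, so does its base change $\widetilde{\cA}\to\cK$. The mapping spaces of $\cK$ are sets. Hence those of $\widetilde{\cA}$ are discrete, and by (b) we may regard $\widetilde{\cA}$ as an ordinary symmetric monoidal category.

By Lemma~\ref{lem:base-change}, $\pi$ has resolutions. For each $d\in\cD$, choose a resolution $a_d^\bullet$ of $b_d$ with respect to $\pi$. Then $p\pi a_d^\bullet$ is equivalent to the constant diagram at $d$, and for all $a\in\widetilde{\cA}$ both maps in
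\[
\colim_{\Delta^{\op}}\Map_{\widetilde{\cA}}(a_d^\bullet,a)\to\Map_{\cB}(b_d,\pi a)\to\Map_{\cD}(d,p\pi a)
\]
are equivalences, the second one by~\eqref{eq:free}. So $a_d^\bullet$ is a resolution of $d$ with respect to $p\pi$. It remains one in any full subcategory of $\widetilde{\cA}$ that contains its terms. We let $\cA\subseteq\widetilde{\cA}$ be the full subcategory of finite tensor products of the objects $a_d^n$, which is small, and let $q$ be the restriction of $p\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Combine Proposition~\ref{prop:resolved} with Lemma~\ref{lem:fully-faithful}.
\end{proof}

Stability under base change also gives the relative statement used for Theorem~\ref{thm:functor}.

\begin{proposition}\label{prop:key-functor}
Let $f\colon\cD\to\cD'$ be a symmetric monoidal functor of small symmetric monoidal $\infty$-categories. Then there are $q\colon\cA\to\cD$ and $q'\colon\cA'\to\cD'$ as in Proposition~\ref{prop:key} and a symmetric monoidal functor $\varphi\colon\cA\to\cA'$ such that $q'\varphi\simeq fq$ as symmetric monoidal functors.
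\end{proposition}
\begin{proof}
Choose $q'\colon\cA'\to\cD'$ as in Proposition~\ref{prop:resolved} and put $\cE=\cD\times_{\cD'}\cA'$. This is a small symmetric monoidal $\infty$-category, so we may choose $r\colon\cA\to\cE$ as in Proposition~\ref{prop:key}. Let $q$ and $\varphi$ be the composites of $r$ with the two projections, so that $q'\varphi\simeq fq$. By (b), $\varphi$ is a symmetric monoidal functor in the classical sense. By Lemmas~\ref{lem:base-change} and~\ref{lem:fully-faithful}, both $(q')^*$ and the restriction $\cP(\cD)\to\cP(\cE)$ are fully faithful. Since $r^*$ is fully faithful, so is $q^*$.
\end{proof}

\begin{remark}\label{rem:localization}
Although we did not need it, the functor $q$ of Proposition~\ref{prop:resolved} exhibits $\cD$ as the localization of $\cA$ at the class $W$ of maps it inverts. Indeed, let $Z\in\cP(\cA)$ invert $W$, let $a\in\cA$, and let $a^\bullet$ be a resolution of $qa$. Then $Z(a^\bullet)$ is essentially constant, so the unit $Z\to q^*q_!Z$ is an equivalence at $a^0$ by~\eqref{eq:unit}. By~\eqref{eq:resolution} there is a map $a^0\to a$ in $W$, so the unit is also an equivalence at $a$. Thus $q^*$ identifies $\cP(\cD)$ with $\cP(\cA[W^{-1}])$. It follows that the essentially surjective functor $\cA[W^{-1}]\to\cD$ is fully faithful. This recovers the existence statement in~\cite[Theorem 2.2]{Ara25} and, when $\cD$ is an $\infty$-groupoid, the one in the theorems of Thomason~\cite{Tho} and Mandell~\cite{Man}.
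\end{remark}

\begin{thebibliography}{Ara26}

\bibitem[Ara25]{Ara25}
K.~Arakawa, \emph{Monoidal relative categories model monoidal $\infty$-categories}, arXiv:2504.20606.

\bibitem[Ara26]{Ara26}
K.~Arakawa, \emph{On the equivalence of two approaches to multiplicative homotopy theories}, arXiv:2603.23018.

\bibitem[Ber18]{Ber}
J.~D. Berman, \emph{Categorified algebra and equivariant homotopy theory}, arXiv:1805.08745.

\bibitem[BV73]{BV}
J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[Day70]{Day}
B.~Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem[Dug01]{Dug}
D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001), 177--201.

\bibitem[DK80]{DK}
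W.~G. Dwyer and D.~M. Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980), 427--440.

\bibitem[Hin24]{Hin}
V.~Hinich, \emph{Key lemma and universal localization}, arXiv:2410.19431.

\bibitem[Hir03]{Hir}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[IK86]{IK}
G.~B. Im and G.~M. Kelly, \emph{A universal property of the convolution monoidal structure}, J. Pure Appl. Algebra \textbf{43} (1986), 75--88.

\bibitem[KS15]{KS}
D.~Kodjabachev and S.~Sagave, \emph{Strictly commutative models for $E_\infty$ quasi-categories}, Homology Homotopy Appl. \textbf{17} (2015), 121--128.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

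\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017, available from the author's web page.

\bibitem[Man10]{Man}
M.~A. Mandell, \emph{An inverse $K$-theory functor}, Doc. Math. \textbf{15} (2010), 765--791.

\bibitem[NS17]{NS}
T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. \textbf{17} (2017), 3189--3212.

\bibitem[Tho95]{Tho}
R.~W. Thomason, \emph{Symmetric monoidal categories model all connective spectra}, Theory Appl. Categ. \textbf{1} (1995), 78--118.

\end{thebibliography}

\end{document}
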